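\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\LJ}{\mathsf{LJ}}
\newcommand{\Kur}{\mathsf{Kur}}
\newcommand{\Suc}{\mathsf{S}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\pex}{\widetilde{\exists}}
\newcommand{\pall}{\widetilde{\forall}}

\title{Harmony and definability in ecumenical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
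\maketitle

\begin{abstract}
The classical connectives of Prawitz' ecumenical logic have rules of their own, yet each is equivalent to an intuitionistic formula. We prove that this cannot be avoided. If finitely many connectives are uniquely characterized by schematic rules and are conservative over intuitionistic first-order logic, then they are definable from $\wedge,\vee,\to,\bot$. The rules may have any shape, provided that they apply in arbitrary contexts. Hence Belnap's two conditions single out exactly the intuitionistic connectives. It follows that they imply separability and cut-elimination, and that they are semi-decidable but undecidable. We also show that the uniquely characterized connectives that are conservative over all intermediate propositional logics are exactly those definable with Kuznetsov's successor.

\bigskip
\noindent\textbf{Keywords}\quad Ecumenical systems; harmony; separability; functional completeness; implicit connectives; uniform interpolation.
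\end{abstract}

\section{Introduction}\label{sec:intro}

Belnap~\cite{Bel62} asked two things of a set of rules that is meant to define a connective $c$.
\begin{itemize}
\item[-] {\em Conservativity}: the rules prove nothing new in the old language. This is Dummett's {\em total harmony}~\cite{Dum91}.
\item[-] {\em Uniqueness}: if a second connective $c'$ obeys the same rules, then $c$ and $c'$ are provably equivalent.
\end{itemize}
We call rules {\em harmonious} when they meet both conditions. An ecumenical system, in which classical and intuitionistic connectives live together, has reason to ask for both. By the first, the intuitionist concedes nothing in accepting the classical vocabulary. By the second, the rules fix what this vocabulary means.

Prawitz' system~\cite{Pra15} meets both conditions, and Marin, Pereira, Pimentel and Sales~\cite{MPPS} gave it a pure sequent calculus $\LCE$, in which no rule for a connective mentions another one. Still, $\LCE$ proves
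\[
A\vee_c B\eqv\neg(\neg A\wedge\neg B)\qquad\qquad (A\to_c B)\eqv\neg(A\wedge\neg B)
\]
so the classical connectives are abbreviations. Could other rules give the classical logician, or anyone else, a harmonious connective that the intuitionist does not already have?

For rules of certain fixed formats the answer is negative, by the functional completeness theorems of Zucker and Tragesser~\cite{ZT78}, Prawitz~\cite{Pra79} and Schroeder-Heister~\cite{SH84}. Without a fixed format, and over {\em propositional} logic, it is positive: the connectives of Gabbay~\cite{Gab77} and Kuznetsov~\cite{Kuz85} are unique, conservative and undefinable (see~\cite{CC01}). L\'opez-Escobar~\cite{Lop85} drew attention to conservativity over {\em first-order} logic, and Ertola Biraben~\cite{Ert12} showed that known examples fail this test, since they prove formulas such as Kuroda's $\neg\neg\forall x(P(x)\vee\neg P(x))$.

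We show that every possible example fails in this way. A uniquely characterized connective is definable, or else its rules prove
\begin{equation}\label{eq:kur}
\Kur(B)\;:=\;\bigl(\forall x\,(P(x)\vee(P(x)\to B))\to B\bigr)\to B
\end{equation}
for some propositional formula $B$ that is not an intuitionistic theorem. This is Kuroda's formula with $B$ in the place of $\bot$, and it is classically but not intuitionistically valid. Therefore {\em the harmonious connectives are exactly the definable ones} (Theorem~\ref{thm:main}).

This advances on earlier work in three ways.
\begin{enumerate}
\item No format is imposed on the rules. They may be impure and infinite in number, they may nest several new connectives, and they need not divide into introductions and eliminations.
\item Caicedo and Cignoli~\cite{CC01} proved that a uniquely characterized connective is definable if it can be interpreted in {\em every} Heyting algebra. We replace this hypothesis with Belnap's own. Interpretability in Kripke frames, or conservativity over Heyting arithmetic, also suffices.
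\item At the propositional level, we show that Kuznetsov's successor defines all the uniquely characterized connectives that are conservative over every intermediate logic.
\end{enumerate}

Section~\ref{sec:spec} fixes the framework and states the main theorem, and Section~\ref{sec:alg} gives the algebraic semantics. Section~\ref{sec:fin} uses the quantifier to control the new connectives on finite algebras, and Section~\ref{sec:def} extracts the definitions. Section~\ref{sec:cons} draws the consequences for separability. Section~\ref{sec:frag} treats the propositional fragment, and shows that the theorem fails for rules with restricted contexts and for quantifiers. Section~\ref{sec:conc} closes with related work and open questions.

\section{Specifications of connectives}\label{sec:spec}

Let $\Lan$ be the first-order language with the intuitionistic constants $\bot,\wedge,\vee,\to,\forall,\exists$ and infinitely many predicate letters of each arity. The only terms are variables, and there is no equality. Fix a {\em finite} set $\Con$ of new sentential connectives, of any finite arities, and let $\Lan(\Con)$ be the extended language. A formula is {\em propositional} if it has no quantifiers and only nullary letters $p,q,r,\ldots$

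\begin{definition}
A {\em specification} is a set $\Sigma$ of $\Lan(\Con)$-formulas. We write $\vdash_\Sigma A$ if $A$ is provable in intuitionistic first-order logic over $\Lan(\Con)$, with all substitution instances of members of $\Sigma$ as extra axioms. Here arbitrary $\Lan(\Con)$-formulas, possibly with further free variables, may be substituted for the predicate letters. Plain $\vdash$ denotes intuitionistic provability.
\end{definition}

\subsection{Rules as axioms}

Specifications cover all schematic rules with arbitrary side contexts. Recall from~\cite{MPPS} that a sequent with stoup $\Gamma\seq\Delta;\Pi$ is read as $\Gamma,\neg\Delta\seq\Pi$, an empty stoup $\Pi$ being read as $\bot$. Consider a rule
\[
\frac{\Gamma,\Gamma_1\seq\Delta,\Delta_1;\Pi_1\qquad\cdots\qquad\Gamma,\Gamma_k\seq\Delta,\Delta_k;\Pi_k}{\Gamma,\Gamma_0\seq\Delta,\Delta_0;\Pi_0}
\]
where $\Gamma,\Delta$ are arbitrary, the other entries are fixed schemes, and the $i$-th premise has eigenvariables $\bar y_i$. Let $A_i$ be $\bigwedge\Gamma_i\wedge\bigwedge\neg\Delta_i\to\Pi_i$. The $i$-th sequent says that $A_i$ follows from $\Gamma,\neg\Delta$. In the presence of cut, the rule thus follows from the axiom
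\[
\forall\bar y_1A_1\wedge\dots\wedge\forall\bar y_kA_k\to A_0.
\]
Conversely, the rule yields the axiom on taking $\Gamma=\{\forall\bar y_1A_1,\dots,\forall\bar y_kA_k\}$ and $\Delta=\emptyset$. Natural deduction rules, including those of higher level~\cite{SH84}, become axioms in the same way.

\subsection{Harmony}

Let $\Con'=\{c':c\in\Con\}$ be a disjoint copy of $\Con$, and $\Sigma'$ the corresponding copy of $\Sigma$. Given formulas $\delta_c(\bar p)$ for $c\in\Con$, let $A^\delta$ be the result of replacing each $c$ in $A$ by $\delta_c$.

\begin{definition}
A specification $\Sigma$ is
\begin{itemize}
\item[-] {\em conservative} if $\vdash_\Sigma A$ implies $\vdash A$, for every $A\in\Lan$;
\item[-] {\em unique} if $\vdash_{\Sigma\cup\Sigma'}c(\bar p)\eqv c'(\bar p)$ for every $c\in\Con$, with instances taken in $\Lan(\Con\cup\Con')$;
\item[-] {\em harmonious} if it is conservative and unique;
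\item[-] {\em definitional} if there are propositional $\Lan$-formulas $\delta_c(\bar p)$ such that
\[
\mbox{\rm (D1)}\ \vdash_\Sigma c(\bar p)\eqv\delta_c(\bar p)\ \mbox{ for all }c\in\Con\qquad
\mbox{\rm (D2)}\ \vdash\sigma^\delta\ \mbox{ for all }\sigma\in\Sigma.
\]
\end{itemize}
\end{definition}

By induction on $A$, (D1) gives $\vdash_\Sigma A\eqv A^\delta$. By induction on derivations, (D2) gives that $\vdash_\Sigma A$ implies $\vdash A^\delta$. So a definitional specification satisfies
\begin{equation}\label{eq:trans}
\vdash_\Sigma A\quad\mbox{iff}\quad\vdash A^\delta
\end{equation}
and is harmonious.

\begin{example}
The two rules of $\LCE$ for $\vee_c$, and its rule $\mathsf{store}$ for this connective, give the axioms
\[
\neg(\neg p\wedge\neg q)\to\neg\neg(p\vee_cq)\qquad\neg p\wedge\neg q\to\neg(p\vee_cq)\qquad\neg\neg(p\vee_cq)\to p\vee_cq.
\]
This specification is definitional, with $\delta=\neg(\neg p\wedge\neg q)$.
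\end{example}

\begin{example}\label{ex:km}
The Kuznetsov--Muravitsky specification $\KM$ of the {\em successor} $\Suc$ is
\[
p\to\Suc p\qquad\qquad(\Suc p\to p)\to p\qquad\qquad\Suc p\to q\vee(q\to p).
\]
It is unique: $\Suc p$ implies $\Suc'p\vee(\Suc'p\to p)$, and both disjuncts imply $\Suc'p$. It proves no new propositional $\Lan$-formula~\cite{Kuz85}. But it proves $\Suc B\to\forall x(P(x)\vee(P(x)\to B))$ for propositional $B$, and hence it proves the formula $\Kur(B)$ of~\eqref{eq:kur}.
\end{example}

\begin{lemma}\label{lem:kur}
Let $B$ be a propositional $\Lan$-formula with $\nvdash B$. Then $\Kur(B)$ fails in a Kripke model with constant domain. In particular, $\nvdash\Kur(B)$.
\end{lemma}
\begin{proof}
Take a finite Kripke model refuting $B$, and restrict it to the cone above a maximal node $w$ refuting $B$. Replace $w$ by a chain $w_0<w_1<\cdots$ of nodes that lie below all the others and force the same letters as $w$. Collapsing the chain is a p-morphism, so $B$ fails exactly at the nodes $w_n$.

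Take $\mathbb N$ as the domain. Let $P(k)$ hold at $w_n$ iff $k<n$, and let it hold at all nodes outside the chain. At $w_n$ both $P(n)$ and $P(n)\to B$ fail, the latter because of $w_{n+1}$. So $\forall x(P(x)\vee(P(x)\to B))$ holds only where $B$ does, and $\Kur(B)$ fails at $w_0$.
\end{proof}

In particular, $\KM$ is unique but not definitional. Beth's theorem does not apply, because the uniqueness proof instantiates the axioms of each copy with formulas that contain the other copy. Our main result says that conservativity closes this gap.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[i.] If $\Sigma$ is unique, then {\rm (D1)} holds for some propositional $\Lan$-formulas $\delta_c$, or else $\vdash_\Sigma\Kur(B)$ for some propositional $\Lan$-formula $B$ with $\nvdash B$.
\item[ii.] A specification is harmonious if and only if it is definitional.
\end{enumerate}
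\end{theorem}

The proof occupies the next three sections. Throughout them, $\Sigma$ is a unique specification.

\section{Algebraic semantics}\label{sec:alg}

For propositional specifications, the first two lemmas are due to Caicedo and Cignoli~\cite{CC01}. We give proofs for the first-order setting.

\begin{lemma}\label{lem:ext}
$\vdash_\Sigma\bigwedge_i(p_i\eqv q_i)\to(c(\bar p)\eqv c(\bar q))$ for every $c\in\Con$.
\end{lemma}
\begin{proof}
Call the antecedent $I$. Define maps $\tau,\rho$ from $\Lan(\Con\cup\Con')$ to $\Lan(\Con)$ as follows. Both commute with the constants of $\Lan$ and fix the atoms, except that $\rho p_i=q_i$. For $d\in\Con$, put
\[
\tau(d(\bar A))=\rho(d(\bar A))=d(\tau\bar A)\qquad\qquad\tau(d'(\bar A))=\rho(d'(\bar A))=d(\rho\bar A).
\]
The two maps agree on formulas headed by a new connective, so $\vdash I\to(\tau A\eqv\rho A)$ by induction on $A$.

Now $\tau$ sends instances of $\Sigma$ to instances of $\Sigma$, and $\rho$ sends instances of $\Sigma'$ to instances of $\Sigma$. So $\vdash_\Sigma I\to\tau A$ for every axiom $A$ of $\Sigma\cup\Sigma'$. Since $\tau$ respects the logical axioms and rules, and $I$ has no free variables, the same holds for every theorem $A$ of $\Sigma\cup\Sigma'$. Take $A$ to be $c(\bar p)\eqv c'(\bar p)$.
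\end{proof}

The {\em erasure} $A^\circ$ of $A$ is obtained by deleting the quantifiers and replacing each atom $P(\bar x)$ by a nullary letter $p_P$, with $p_P=P$ if $P$ is nullary. A {\em $\Sigma$-structure} on a Heyting algebra $H$ is an interpretation of $\Con$ by operations on $H$ under which each $\sigma^\circ$, for $\sigma\in\Sigma$, is {\em valid}, that is, always takes the value $1$. A {\em $\Sigma$-algebra} is a Heyting algebra with a $\Sigma$-structure. The $\Sigma$-algebras form an equational class.

We write $H/a$ for the quotient of $H$ by the filter generated by $a$. It identifies $x$ and $y$ iff $x\wedge a=y\wedge a$.

\begin{lemma}\label{lem:alg}
\leavevmode
\begin{enumerate}
\item[i.] A propositional formula is provable from $\Sigma$ iff it is valid in all $\Sigma$-algebras.
\item[ii.] A Heyting algebra carries at most one $\Sigma$-structure.
\item[iii.] Every Heyting quotient of a $\Sigma$-algebra carries a $\Sigma$-structure, and every surjective Heyting homomorphism between $\Sigma$-algebras preserves $\Con$.
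\end{enumerate}
\end{lemma}
\begin{proof}
(i) Erasure turns a derivation from $\Sigma$ into a propositional derivation from instances of the formulas $\sigma^\circ$. This gives soundness, for any specification. For completeness, Lemma~\ref{lem:ext} allows the replacement of equivalents, so the Lindenbaum algebra of propositional formulas is well defined. It is a $\Sigma$-algebra because $\vdash_\Sigma\sigma^\circ$: substitute $p_P$ for each $P$ in $\sigma$, and remove the quantifiers, which are now vacuous.

(ii) Two $\Sigma$-structures make a $(\Sigma\cup\Sigma')$-structure. By soundness it validates $c(\bar p)\eqv c'(\bar p)$.

(iii) By Lemma~\ref{lem:ext} and (i), the new operations respect the congruence of any filter, so they descend to the quotient. By (ii), the quotient has no other $\Sigma$-structure.
\end{proof}

If a valuation refutes $A\to B$, then after dividing by the value of $A$ we have $A=1$ and $B\neq1$. We use this freely.

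An element $u$ is {\em second largest} in $H$ if it is the greatest element of $H\setminus\{1\}$. It is {\em dense over $a$} if $a\le u$ and $u\to a=a$. For every $t$, the element $t\vee(t\to a)$ is dense over $a$, since
\[
(t\vee(t\to a))\to a=(t\to a)\wedge((t\to a)\to a)=a.
\]

\begin{lemma}\label{lem:top}
Let $H$ be a $\Sigma$-algebra and $u\in H$.
\begin{enumerate}
\item[i.] If $u\ne1$, then $H$ has a quotient in which the image of $u$ is second largest.
\item[ii.] Let $u$ be second largest, and let $G$ be a Heyting subalgebra containing $u$. If the image of $G$ in $H/u$ is closed under $\Con$, then so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Divide by a filter that is maximal among those omitting $u$. If $x$ is not in the filter, then $x\to u$ is.

(ii) For $\bar g\in G$ and $c\in\Con$ there is $g\in G$ with $c(\bar g)\wedge u=g\wedge u$. Either $c(\bar g)=1$, or $c(\bar g)\le u$ and so $c(\bar g)=g\wedge u$. In both cases $c(\bar g)\in G$.
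\end{proof}

\section{The finite algebras}\label{sec:fin}

Most of the argument will be used twice, so we work over a {\em base}, which is either intuitionistic propositional logic $\IPC$ or $\KM$. Theorem~\ref{thm:main} needs only the first. Over $\IPC$, {\em base formulas} are propositional $\Lan$-formulas, and {\em base algebras} and {\em base homomorphisms} are Heyting algebras and their homomorphisms. Over $\KM$ all three notions include $\Suc$, and we assume $\Suc\in\Con$ and $\KM\subseteq\Sigma$.

Every finite Heyting algebra is a $\KM$-algebra in exactly one way: on the up-sets of a finite poset, $\Suc A$ holds at $w$ iff $A$ holds at all $v>w$.

\begin{definition}
A finite base algebra $F$ is {\em absolute} if it carries a $\Sigma$-structure and every base homomorphism from $F$ into a $\Sigma$-algebra preserves $\Con$.
\end{definition}

The aim is to prove, by induction on $|F|$, that all finite algebras are absolute. The one-element algebra is absolute. In any other finite algebra, either $1=a\vee b$ for some $a,b\neq1$, or there is a second largest element. The first case is a matter of gluing.

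\begin{lemma}\label{lem:glue}
Let $a\vee b=1$ in $F$. If $F/a$ and $F/b$ carry $\Sigma$-structures, then so does $F$. If they are absolute, then so is $F$.
\end{lemma}
\begin{proof}
The map $F\to F/a\times F/b$ is injective, since $a\vee b=1$. Its image consists of the pairs that agree in $F/(a\wedge b)$: such a pair, represented by $(x,y)$, is the image of $(x\wedge a)\vee(y\wedge b)$. By Lemma~\ref{lem:alg}(iii), the two maps onto $F/(a\wedge b)$ preserve $\Con$. So the image is closed under $\Con$, and $F$ carries a $\Sigma$-structure.

Now assume absoluteness, and let $h:F\to H$ be a base homomorphism into a $\Sigma$-algebra. The composite $F\to F/a\to H/h(a)$ preserves $\Con$, so $h(a)\le h(c(\bar x))\eqv c(h\bar x)$ for all $c$ and $\bar x$. The same holds for $h(b)$, and $h(a)\vee h(b)=1$.
\end{proof}

Take a letter $r_a$ for each $a\in F$. The {\em diagram} $D_F$ is the conjunction of $r_0\eqv\bot$ and all formulas $r_{a\star b}\eqv(r_a\star r_b)$ with $\star\in\{\wedge,\vee,\to\}$. Over $\KM$ we add $r_{\Suc a}\eqv\Suc r_a$. Valuations with $D_F=1$ correspond to base homomorphisms from $F$. If $F$ has a second largest element $m$, its {\em Jankov formula}~\cite{Jan63} is
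\[
J_F:=D_F\to r_m.
\]
It is refuted in $F$ by the valuation $r_a\mapsto a$. Note that a homomorphism $h$ with $h(m)\ne1$ is injective, since $h(a)=1$ then forces $a=1$.

If $F$ carries a $\Sigma$-structure, put
\[
E_F:=\bigwedge\bigl\{\,c(r_{a_1},\dots,r_{a_n})\eqv r_{c(a_1,\dots,a_n)}\;:\;c\in\Con,\ \bar a\in F^n,\ n\mbox{ the arity of }c\,\bigr\}.
\]
This is where we use that $\Con$ is finite. For a base homomorphism $h$ from $F$ into a $\Sigma$-algebra, let $e(h)$ be the value of $E_F$ under $r_a\mapsto h(a)$. Then $h$ preserves $\Con$ iff $e(h)=1$, and $e(\pi h)=\pi(e(h))$ for every quotient map $\pi$.

\begin{lemma}\label{lem:dense}
Let $m$ be second largest in $F$. Suppose that $F/m$ is absolute and $\nvdash_\Sigma J_F$. Then $F$ carries a $\Sigma$-structure, and $e(h)$ is dense over $h(m)$ for every base homomorphism $h:F\to H$ into a $\Sigma$-algebra.
\end{lemma}
\begin{proof}
Consider first an $h$ such that $h(m)$ is second largest in $H$. The image of $h(F)$ in $H/h(m)$ is the image of the induced homomorphism from $F/m$, and so it is closed under $\Con$. By Lemma~\ref{lem:top}(ii), $h(F)$ is closed under $\Con$. Since $h$ is injective, $F$ carries a $\Sigma$-structure that $h$ preserves. It is the only one, so $e(h)=1$.

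Such an $h$ exists. Indeed, $\nvdash_\Sigma J_F$ gives a homomorphism with $h(m)\neq1$, and we apply Lemma~\ref{lem:top}(i). This proves the first claim.

Now let $h$ be arbitrary. The composite $F\to F/m\to H/h(m)$ preserves $\Con$, so $h(m)\le e(h)$. Suppose that $e(h)\to h(m)\not\le h(m)$. Dividing by $e(h)\to h(m)$, we may assume $e(h)\le h(m)\ne1$. Dividing again, we may assume that $h(m)$ is second largest. Then $e(h)=1$ by the first paragraph, a contradiction.
\end{proof}

\subsection{Duplicating the root}

In this subsection the base is $\IPC$. If $m$ is second largest in $F$, let $F^+$ be the Heyting algebra obtained by inserting one new element between $m$ and $1$, and let $\iota:F\to F^+$ be the inclusion. In terms of Kripke frames, the root is duplicated. The next lemma shows that this one embedding detects every failure of absoluteness.

\begin{lemma}\label{lem:dup}
Under the hypotheses of Lemma~\ref{lem:dense}, let $h:F\to H$ be a homomorphism into a $\Sigma$-algebra, and let $u\ne1$ be dense over $h(m)$.
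\begin{enumerate}
\item[i.] If $e(h)=1$, then $F^+$ carries a $\Sigma$-structure and $\iota$ preserves $\Con$.
\item[ii.] If $e(h)=u$, then $F^+$ carries a $\Sigma$-structure and $\iota$ does not preserve $\Con$.
\end{enumerate}
\end{lemma}
\begin{proof}
Density and the equations on $e(h)$ pass to quotients. So, by Lemma~\ref{lem:top}(i), we may assume that $u$ is second largest. Then $h(m)\le u<1$, so $h$ is injective. Also $u\to h(m)=h(m)\neq1$, so $h(m)<u$.

Let $G=h(F)\cup\{u\}$. For $a\ne1$ we have $h(a)<u$, so $G$ is a sublattice. Moreover $u\to h(a)\le u\to h(m)=h(m)\le u$, whence
\[
u\to h(a)=u\wedge(u\to h(a))=u\wedge h(a)=h(a).
\]
The other implications involving $u$ have value $u$ or $1$. So $G$ is a Heyting subalgebra, and $h$ extends to an isomorphism from $F^+$ onto $G$.

In both cases $u\le e(h)$, so the composite $F\to H\to H/u$ preserves $\Con$. Its image is the image of $G$. By Lemma~\ref{lem:top}(ii), $G$ is closed under $\Con$. Transport its $\Sigma$-structure to $F^+$. Then $\iota$ preserves $\Con$ iff $h$ does, that is, iff $e(h)=1$.
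\end{proof}

\begin{proposition}\label{prop:abs}
Suppose that $\nvdash_\Sigma\Kur(B)$ for every propositional $\Lan$-formula $B$ with $\nvdash B$. Then every finite Heyting algebra is absolute.
\end{proposition}
\begin{proof}
Let $F$ be a smallest counterexample. By Lemma~\ref{lem:glue} it has a second largest element $m$, and $F/m$ is absolute. Since $\nvdash J_F$, we have $\nvdash_\Sigma\Kur(J_F)$, and so $\nvdash_\Sigma J_F$. Lemma~\ref{lem:dense} applies, and with Lemma~\ref{lem:alg}(i) it gives
\begin{equation}\label{eq:one}
\vdash_\Sigma D_F\to((E_F\to r_m)\to r_m).
\end{equation}

As $F$ is not absolute, $e(h)\ne1$ for some $h$. Apply Lemma~\ref{lem:dup}(ii) with $u=e(h)$: the algebra $F^+$ carries a $\Sigma$-structure, and $\iota$ does not preserve $\Con$. But $F^+$ has only one $\Sigma$-structure, so the situation of Lemma~\ref{lem:dup}(i) never occurs. In other words, whenever $g$ is a homomorphism from $F$ into a $\Sigma$-algebra with $e(g)=1$, the only element dense over $g(m)$ is $1$. In particular $t\vee(t\to g(m))=1$ for all $t$. By Lemma~\ref{lem:alg}(i),
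\[
\vdash_\Sigma D_F\wedge E_F\to q\vee(q\to r_m)
\]
for a fresh letter $q$. Substitute $P(x)$ for $q$ and generalize:
\begin{equation}\label{eq:two}
\vdash_\Sigma D_F\wedge E_F\to\forall x(P(x)\vee(P(x)\to r_m)).
\end{equation}

Now argue in $\Sigma$. Assume $\forall x(P(x)\vee(P(x)\to J_F))\to J_F$, and assume $D_F$. Under $D_F$, the formulas $J_F$ and $r_m$ are equivalent. So~\eqref{eq:two} gives $E_F\to r_m$, and then~\eqref{eq:one} gives $r_m$. Discharging $D_F$, we obtain $J_F$. Hence $\vdash_\Sigma\Kur(J_F)$, a contradiction.
\end{proof}

\section{From finite algebras to definitions}\label{sec:def}

If all finite algebras are absolute, then each value $c(\bar a)$ in a finite algebra is given by some base formula in $\bar a$. It remains to find one formula that works for all of them. We use two properties of the base.
\begin{itemize}
\item[-] {\em Finite model property.} A base formula valid in all finite base algebras is a theorem of the base.
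\item[-] {\em Uniform interpolation.} For every base formula $A(\bar p,\bar q)$ there are base formulas $\pex\bar qA$ and $\pall\bar qA$ in the letters $\bar p$ such that, for every base formula $B$ without $\bar q$: $A\to B$ is a theorem iff $\pex\bar qA\to B$ is, and $B\to A$ is a theorem iff $B\to\pall\bar qA$ is.
\end{itemize}
For $\IPC$, the first is standard and the second is Pitts' theorem~\cite{Pit92}. For $\KM$, see Section~\ref{sec:prop}.

A {\em condition} $\eta(\bar p,\bar q)$ is a statement about elements of a base algebra of the form
\[
A=1,\quad B_1\neq1,\quad\dots,\quad B_k\neq1
\]
where $A,B_j$ are base formulas in $\bar p,\bar q$. Using $\eqv$ and $\wedge$, any finite set of base equations and negated equations can be written as a condition. Let $\eta^*(\bar p)$ be the condition
\[
\pex\bar qA=1,\quad\pall\bar q(A\to B_1)\neq1,\quad\dots,\quad\pall\bar q(A\to B_k)\neq1.
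\]
The following is a finite form of the observation of Ghilardi and Zawadowski~\cite{GZ97} that uniform interpolants express solvability in extensions.

\begin{lemma}\label{lem:solve}
\leavevmode
\begin{enumerate}
\item[i.] In any base algebra, $\eta(\bar a,\bar d)$ implies $\eta^*(\bar a)$.
\item[ii.] If $\eta^*(\bar a)$ holds in a finite base algebra $F$, then $F$ is a subalgebra of a finite base algebra in which $\eta(\bar a,\bar d)$ holds for some $\bar d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $A\to\pex\bar qA$ and $\pall\bar q(A\to B_j)\to(A\to B_j)$ are theorems.

(ii) Let $D$ be $D_F\wedge\bigwedge_i(p_i\eqv r_{a_i})$, with the letters $r_a$ fresh. Let $X$ be one of the formulas $B_j$, or a letter $r_a$ with $a\neq1$. We claim that $D\wedge A\to X$ is not a theorem.
\begin{itemize}
\item[-] Case $X=B_j$. Otherwise $D\to\pall\bar q(A\to B_j)$ would be a theorem.
\item[-] Case $X=r_a$. Otherwise $\pex\bar qA\to(D\to r_a)$ would be a theorem.
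\end{itemize}
By $\eta^*(\bar a)$, both formulas are refuted in $F$ by $r_b\mapsto b$, $\bar p\mapsto\bar a$. This proves the claim.

So for each $X$ there is a finite base algebra with a valuation such that $D\wedge A=1$ and $X\ne1$. In their product, $D\wedge A=1$ and $X\neq1$ for all $X$. The values of the letters $r_a$ embed $F$ in the product, and the values of $\bar q$ provide $\bar d$.
\end{proof}

Let $T$ be the classical first-order theory of the class of finite $\Sigma$-algebras. Its models are $\Sigma$-algebras. A sentence that holds in some model of $T$ holds in some finite $\Sigma$-algebra, since otherwise its negation would be in $T$.

\begin{lemma}\label{lem:extend}
Suppose that every finite base algebra is absolute. Let $H\models T$ be a base subalgebra of a base algebra $G$. Then $G$ is a base subalgebra of some $H'\models T$ such that the inclusion $H\subseteq H'$ preserves $\Con$.
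\end{lemma}
\begin{proof}
Name the elements of $G$ by constants. We need a model of $T$, of the atomic diagram of $H$ in the full signature, and of the atomic diagram of $G$ in the base signature. By compactness it suffices to treat finite parts of the two diagrams. These amount to a quantifier-free statement $\theta(\bar a)$ true in $H$ and a condition $\eta(\bar a,\bar d)$ true in $G$, with $\bar a\in H$ and $\bar d\in G\setminus H$.

By Lemma~\ref{lem:solve}(i), $\eta^*(\bar a)$ holds in $G$, hence in $H$. So some tuple of a finite $\Sigma$-algebra $F$ satisfies both $\theta$ and $\eta^*$. Lemma~\ref{lem:solve}(ii) solves $\eta$ over this tuple in a finite extension $F'$. By absoluteness, $F'$ is a $\Sigma$-algebra and the inclusion $F\subseteq F'$ preserves $\Con$. So $\theta$ remains true in $F'$, which is the required model.
\end{proof}

\begin{proposition}\label{prop:def}
Suppose that every finite base algebra is absolute. Then there are base formulas $\delta_c(\bar p)$ such that $\vdash_\Sigma c(\bar p)\eqv\delta_c(\bar p)$ for all $c\in\Con$, and $(\sigma^\circ)^\delta$ is a theorem of the base for all $\sigma\in\Sigma$.
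\end{proposition}
\begin{proof}
Fix $c\in\Con$. Let $\Phi$ be the set of base formulas $\varphi(\bar p)$ such that $c(\bar p)\to\varphi$ is valid in all finite $\Sigma$-algebras. We claim that, for some $\varphi\in\Phi$, the converse $\varphi\to c(\bar p)$ is valid in them too. Suppose not. We build a Heyting algebra with two $\Sigma$-structures.
\begin{itemize}
\item[-] {\em An algebra in which $c$ fails.} Each $\varphi\in\Phi$ has a valuation in a finite $\Sigma$-algebra with $\varphi=1$ and $c(\bar p)\neq1$. Since $\Phi$ is closed under finite conjunctions, compactness gives $H_0\models T$ and $\bar b\in H_0$ such that $c(\bar b)\neq1$, and $\varphi(\bar b)=1$ for all $\varphi\in\Phi$.

\item[-] {\em An extension in which $c$ holds.} We find $H_1\models T$ that has $H_0$ as a base subalgebra and in which $c(\bar b)=1$. Write a finite part of the base atomic diagram of $H_0$, together with the equalities among the entries of $\bar b$, as a condition $\eta(\bar b,\bar d)$. Write $\eta^*$ as $\alpha=1$, $\beta_1\neq1,\dots,\beta_k\neq1$.

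Since $\eta^*(\bar b)$ holds in $H_0$, no formula $\alpha\to\beta_j$ is in $\Phi$. So for each $j$ there is a valuation in a finite $\Sigma$-algebra with $c(\bar p)=\alpha=1$ and $\beta_j\ne1$. The product of these algebras has a tuple $\bar a$ with $c(\bar a)=1$ and $\eta^*(\bar a)$. Lemma~\ref{lem:solve}(ii) solves $\eta$ over $\bar a$ in a finite extension, where $c(\bar a)=1$ still holds by absoluteness. Compactness now gives $H_1$.

\item[-] {\em An alternating chain.} Given $H_n\subseteq H_{n+1}$, Lemma~\ref{lem:extend} provides $H_{n+2}\models T$ that has $H_{n+1}$ as a base subalgebra and such that $H_n\subseteq H_{n+2}$ preserves $\Con$. The Heyting algebra $\bigcup_nH_n$ gets one $\Sigma$-structure from the even stages and another from the odd stages. In the first $c(\bar b)\neq1$, and in the second $c(\bar b)=1$.
\end{itemize}
This contradicts Lemma~\ref{lem:alg}(ii), and the claim follows. Let $\delta_c$ be such a $\varphi$.

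Every finite base algebra is a $\Sigma$-algebra in which $c$ is given by $\delta_c$. So each $(\sigma^\circ)^\delta$ is valid in all finite base algebras, and is a theorem of the base. Hence the formulas $\delta_c$ define a $\Sigma$-structure on every base algebra. On a $\Sigma$-algebra it must be the given one, by Lemma~\ref{lem:alg}(ii). So $\vdash_\Sigma c(\bar p)\eqv\delta_c(\bar p)$ by Lemma~\ref{lem:alg}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Propositions~\ref{prop:abs} and~\ref{prop:def} over $\IPC$. For (ii), we have already seen that definitional specifications are harmonious. Let $\Sigma$ be harmonious. By Lemma~\ref{lem:kur}, conservativity excludes the second alternative of (i), so (D1) holds. Then $\vdash_\Sigma\sigma^\delta$ for each $\sigma\in\Sigma$. Since $\sigma^\delta\in\Lan$, conservativity gives (D2).
\end{proof}

\section{Separability and cut-elimination}\label{sec:cons}

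By Theorem~\ref{thm:main} and~\eqref{eq:trans}, every harmonious way of adding classical connectives to intuitionistic first-order logic is a translation. It also has the proof theoretic properties that one hopes for in an ecumenical system.

\begin{corollary}\label{cor:sep}
\leavevmode
\begin{enumerate}
\item[i.] Every harmonious specification has the same theorems as an extension of $\LJ$ that has one left and one right rule for each new connective and enjoys cut-elimination.
\item[ii.] Let $(\Sigma_i)_{i\in I}$ be harmonious specifications of pairwise disjoint sets of connectives. Their union is {\em separable}: each of its theorems is provable from those $\Sigma_i$ that have a connective occurring in it. In particular, the union is conservative.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Add to $\LJ$ the rules
\[
\frac{\Gamma,\delta_c(\bar A)\seq\Pi}{\Gamma,c(\bar A)\seq\Pi}\qquad\qquad\frac{\Gamma\seq\delta_c(\bar A)}{\Gamma\seq c(\bar A)}
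\]
This calculus proves $A$ iff $\vdash A^\delta$, so~\eqref{eq:trans} applies. In the manner of the ecumenical weight of~\cite{MPPS}, let $c(\bar A)$ weigh one more than $\delta_c(\bar A)$. A principal cut on $c(\bar A)$ reduces to a lighter cut on $\delta_c(\bar A)$. The new rules have one premise and no side condition, so the other reductions are those of $\LJ$.

(ii) In a derivation of the theorem, replace the connectives of all the other $\Sigma_i$ by their definitions. By (D2), their axioms become instances of intuitionistic theorems. The remaining axioms stay axioms, and the conclusion does not change.
\end{proof}

The result does not depend on taking pure logic as the old theory. Let $\HA+\Sigma$ be Heyting arithmetic with the new connectives, with the instances of $\Sigma$ and of induction in the extended language. We use the theorem of de Jongh and Leivant~\cite{Lei79,vO91}: every $\Lan$-sentence that is not an intuitionistic theorem has an arithmetical substitution instance that is not provable in $\HA$.

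\begin{corollary}
For a unique specification $\Sigma$ of propositional formulas, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is definitional.
\item $\HA+\Sigma$ is conservative over $\HA$.
\item The algebra of up-sets of every poset carries a $\Sigma$-structure.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) holds, interpreting $c$ by $\delta_c$ gives (2) and (3). Suppose that (1) fails. Here $\sigma^\circ=\sigma$, so Propositions~\ref{prop:abs} and~\ref{prop:def} give $\vdash_\Sigma\Kur(B)$ for some $B$ with $\nvdash B$. Then $\HA+\Sigma$ proves all arithmetical instances of $\Kur(B)$, so (2) fails.

The model of Lemma~\ref{lem:kur} evaluates formulas in an algebra of up-sets, with quantifiers as meets and joins. A $\Sigma$-structure on that algebra would make all theorems of $\Sigma$ true in the model, including $\Kur(B)$. So (3) fails.
\end{proof}

Conservativity speaks of all formulas, so it is not evident that harmony can be certified by a finite object. It can, but no decidable criterion on rules captures it.

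\begin{corollary}
The set of finite harmonious specifications is recursively enumerable and undecidable.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices for enumerability to search for formulas $\delta_c$ and for the finitely many proofs required by (D1) and (D2).

By~\cite{She78}, there is a propositional formula $A(\bar r)$ such that the intermediate logic $\IPC+A$ is undecidable. Given a propositional $B(\bar p)$, with $\bar p$ disjoint from $\bar r$, let $\Sigma_B$ consist of
\[
B\to c(\bar p)\qquad\qquad c(\bar p)\to B\vee A.
\]
With $\delta_c=B$, (D2) holds. If $B\in\IPC+A$, then $B$ follows from finitely many instances of $A$. The second axiom then gives $c(\bar p)\to B$, so $\Sigma_B$ is definitional. If $B\notin\IPC+A$, then some Heyting algebra validates $A$ and refutes $B$. On it, $c=B$ and $c=1$ are two different $\Sigma_B$-structures, so $\Sigma_B$ is not unique.
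\end{proof}

\section{Fragments and extensions}\label{sec:frag}

\subsection{The propositional fragment}\label{sec:prop}

Without quantifiers the successor passes Belnap's test. In fact, Kuznetsov~\cite{Kuz85} proved that it is conservative over every intermediate propositional logic. Equivalently, every variety of Heyting algebras is generated by its members that carry a $\KM$-structure (see~\cite{JK24}). We show that the successor defines every uniquely characterized connective with this property.

The finite model property of $\KM$ is due to Muravitsky~\cite{Mur81}. For uniform interpolation we claim no novelty (see~\cite{FS26}), but we include a short derivation. It uses that the modal logic $\GL$ is the logic of the finite strict partial orders, and has uniform interpolation~\cite{Sha93}.

\begin{lemma}
$\KM$ has uniform interpolation.
\end{lemma}
\begin{proof}
View finite posets as $\GL$-frames through their strict orders, and write $\boxdot M$ for $M\wedge\Box M$. Let $(\cdot)^t$ commute with $\bot,\wedge,\vee$, and put
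\[
p^t=\boxdot p\qquad(A\to B)^t=\boxdot(A^t\to B^t)\qquad(\Suc A)^t=\Box A^t.
\]
Then $A^t$ holds exactly where $A$ is forced under the persistent valuation $p\mapsto\boxdot p$. So $\KM$ proves $A\to B$ iff $\GL$ proves $A^t\to B^t$.

On finite posets with persistent valuations, every modal formula $M$ is equivalent to a finite conjunction of clauses ``$A_i$ is not forced or $B_i$ is forced'', with $A_i,B_i$ formulas of $\KM$ in the letters of $M$. This follows by induction on $M$. The Boolean steps use conjunctive normal forms, and $\Box M$ is equivalent to $\bigwedge_i\Suc(A_i\to B_i)$. The formula $M^\flat=\bigwedge_i(A_i\to B_i)$ then defines the largest up-set on which $M$ holds.

Put $\pex\bar qA=(\pex\bar qA^t)^\flat$ and $\pall\bar qA=(\pall\bar qA^t)^\flat$, using the interpolants of $\GL$. Formulas of $\KM$ define up-sets. So if $\GL$ proves $B^t\to M$ then $\KM$ proves $B\to M^\flat$, and if $\GL$ proves $M\to B^t$ then $\KM$ proves $M^\flat\to B$. These two facts transfer the defining properties of the interpolants from $\GL$ to $\KM$.
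\end{proof}

\begin{theorem}\label{thm:km}
Let $\Sigma$ be a unique specification of propositional formulas, with $\KM\subseteq\Sigma$ if $\Suc\in\Con$. The following are equivalent.
\begin{enumerate}
\item For every intermediate propositional logic $\Lambda$, each propositional $\Lan$-formula provable from $\Sigma\cup\Lambda$ is in $\Lambda$.
\item Every finite Heyting algebra carries a $\Sigma$-structure.
\item Each propositional $\Lan(\Suc)$-formula provable from $\Sigma\cup\KM$ is provable from $\KM$.
\item There are propositional $\Lan(\Suc)$-formulas $\delta_c$ such that $\vdash_{\Sigma\cup\KM}c(\bar p)\eqv\delta_c(\bar p)$ for all $c\in\Con$, and $\vdash_\KM\sigma^\delta$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $\Sigma\cup\Lambda$ and $\Sigma\cup\KM$ are unique.
\begin{itemize}
\item[-] $(1)\Rightarrow(2)$. By Lemma~\ref{lem:glue} and induction, it suffices to treat a finite $F$ with a second largest element $m$. Let $\Lambda$ be the logic of $F$, and form $J_F$ over $\IPC$. As $J_F\notin\Lambda$, it is not provable from $\Sigma\cup\Lambda$. By Lemmas~\ref{lem:alg}(i) and~\ref{lem:top}(i), there is an embedding $h$ of $F$ in a $(\Sigma\cup\Lambda)$-algebra $H$ with $h(m)$ second largest. So $H$ is a subdirectly irreducible Heyting algebra in the variety generated by $F$. By J\'onsson's lemma~\cite{Jon67}, it is a quotient of a subalgebra of $F$. Hence $|H|\le|F|$, and $h$ is an isomorphism.

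\item[-] $(2)\Rightarrow(3)$. Every finite $\KM$-algebra is a $(\Sigma\cup\KM)$-algebra. Apply soundness and the finite model property of $\KM$.

\item[-] $(3)\Rightarrow(4)$. Work with $\Sigma\cup\KM$ over the base $\KM$. By Proposition~\ref{prop:def}, it suffices to show that all finite base algebras are absolute. A smallest counterexample $F$ has a second largest element $m$, by Lemma~\ref{lem:glue}. By (3), $J_F$ is unprovable, so Lemma~\ref{lem:dense} applies. In $F$ we have $\Suc m=1$, since $\Suc m\to m=m\neq1$. So every base homomorphism $h$ from $F$ into a $(\Sigma\cup\KM)$-algebra satisfies
\[
1=\Suc h(m)\le e(h)\vee(e(h)\to h(m))=e(h)\vee h(m)=e(h).
\]
Thus $F$ is absolute after all.

\item[-] $(4)\Rightarrow(1)$. By Kuznetsov's theorem, a formula outside $\Lambda$ is refuted in a $\KM$-algebra that validates $\Lambda$. The formulas $\delta_c$ make this a $(\Sigma\cup\Lambda)$-algebra.\qedhere
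\end{itemize}
\end{proof}

The implication $(3)\Rightarrow(4)$ is the analogue of Theorem~\ref{thm:main} for propositional $\KM$: once the successor is present, no new connective passes Belnap's test.

\subsection{About rules of proof and quantifiers}

Theorem~\ref{thm:main} is about sentential connectives whose rules apply in every context. Neither restriction can be dropped.

A {\em rule of proof} may be applied to theorems of the theory at hand, but not under open assumptions. Consider a constant $\Omega$ with the axiom and the rule of proof
\[
A\vee(A\to\Omega)\qquad\qquad\frac{\vdash\Omega\vee A}{\vdash A}
\]
Such a constant was introduced by Humberstone~\cite{Hum06} and studied by Niki and Omori~\cite{NO21}. It is of ecumenical interest, since $A\to\Omega$ is a negation that obeys excluded middle with the intuitionistic disjunction.

\begin{proposition}
The constant $\Omega$ is uniquely characterized and conservative over every theory in $\Lan$. It is not equivalent to any $\Lan$-formula.
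\end{proposition}
\begin{proof}
The axiom for $\Omega$ gives $\Omega'\vee(\Omega'\to\Omega)$, and the rule for $\Omega'$ then gives $\Omega'\to\Omega$. Uniqueness follows by symmetry.

Let $\Theta$ be a set of $\Lan$-sentences. For a Kripke model $K$ of $\Theta$ with root $r$, form $K^-$ by adding a new root $r^-$ with the same domain and atoms as $r$. Let $\Omega$ hold everywhere except at $r^-$. The nodes $r$ and $r^-$ force the same $\Lan$-formulas. Call a formula {\em good} if its universal closure holds in every such $K^-$. The members of $\Theta$ and all axioms are good, and the logical rules preserve goodness.

Suppose that $\Omega\vee A$ is good. Then $A$ holds at every new root, for all parameters in its domain. Any other node $w$ of $K^-$ generates a model $K_w$ of $\Theta$. For parameters at $w$, the formula $A$ holds at the root of $(K_w)^-$, hence at $w$. The cone above $w$ is the same in $(K_w)^-$ and in $K^-$, so $A$ is good.

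Thus all theorems are good, and conservativity follows from Kripke completeness. Finally, take $\Theta=\emptyset$. The constant $\Omega$ separates $r$ from $r^-$, which no $\Lan$-formula does.
\end{proof}

For operators that bind variables, the ancestral is a familiar counterexample.

\begin{example}
Specify an operator $R\mapsto R^+$ by $R(x,y)\to R^+(x,y)$, by $R^+(x,y)\wedge R(y,z)\to R^+(x,z)$, and by the scheme
\[
\forall y(R(x,y)\to P(y))\wedge\forall y\forall z(P(y)\wedge R(y,z)\to P(z))\to\forall y(R^+(x,y)\to P(y)).
\]
It is unique: take the other copy for $P$. It is conservative, since it can be interpreted in any Kripke model by taking the transitive closure at each node. It is undefinable, since transitive closure is not first-order definable even in classical models.
\end{example}

\section{Related and future work}\label{sec:conc}

The closest work is that of Caicedo and Cignoli~\cite{CC01}, who set up the theory of uniquely characterized connectives over $\IPC$. Besides the results already quoted, they showed that the double negation of such a connective is always definable, and that the logic of a finite chain is completed by one unary connective. Theorem~\ref{thm:main} removes the double negation under first-order conservativity. Theorem~\ref{thm:km} gives a completion of $\IPC$ itself, with respect to conservative extensions. Caicedo~\cite{Cai04} extends their framework to algebraizable logics.

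The last step of Proposition~\ref{prop:abs} is the kind of derivation of Kuroda's formula used in~\cite{Ert12} for particular connectives. What is new is that any failure of absoluteness produces a formula to which it applies. The alternating chain in Proposition~\ref{prop:def} is modelled on the proof of Robinson's joint consistency theorem.

For the ecumenical program, the results explain why proposals such as those of Prawitz~\cite{Pra15} and Dowek~\cite{Dow15} arrive at negative translations. A harmonious classical connective that is not an abbreviation needs rules that restrict their contexts, as for $\Omega$, or else restrictions on the intuitionistic laws, as in the combined logic of Fari\~nas del Cerro and Herzig~\cite{CH96}.

We leave three questions open. The first is to classify the connectives that are uniquely characterized by rules of proof and conservative over all first-order theories. The second is whether Theorem~\ref{thm:main} holds for infinitely many connectives characterized simultaneously, where $E_F$ becomes an infinite conjunction. The third is whether it extends to quantifiers under a stronger form of conservativity, in which the axiom schemes of the old theory are also extended to the new language.

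\end{document}
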